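# A short proof of the Kapovich–Lustig theorem on dual laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be an atoroidal fully irreducible outer automorphism of a free group. Kapovich and Lustig proved that the lamination dual to the attracting tree of $\varphi$ is obtained from the stable lamination of $\varphi^{-1}$ by adding finitely many orbits of diagonal leaves. We give a short proof that uses no Nielsen paths, eigenrays, index theory or Rips machine. We show that every dual leaf is a limit of iterates of segments of uniformly bounded length. The diagonal description then follows by compactness, and the finiteness by the pigeonhole principle.

## 1. Introduction

Let $F$ be a free group of finite rank at least $2$, and let $\partial^2F$ be the space of ordered pairs of distinct points of $\partial F$. A *lamination* is a nonempty closed subset of $\partial^2F$ that is invariant under $F$ and under the flip. Its elements are called *leaves*. For $S\subset\partial^2F$, let $\operatorname{diag}(S)$ be the set of $(X,Y)\in\partial^2F$ for which there is a finite chain $X=Z_0,Z_1,\dots,Z_r=Y$ with every $(Z_{i-1},Z_i)\in S$.

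Throughout, $\varphi\in\operatorname{Out}(F)$ is *fully irreducible* (iwip) and *atoroidal*. That is, no positive power of $\varphi$ fixes the conjugacy class of a nontrivial proper free factor or of a nontrivial element. Let $L$ be the dual lamination of the forward limit tree $T_+$ of $\varphi$. Let $\mu_-$ be the backward limit current of $\varphi$, and let $\Lambda$ be the Bestvina–Feighn–Handel stable lamination of $\varphi^{-1}$. The definitions are recalled in §2.

**Theorem** (Kapovich–Lustig [KL, Theorems 1.1 and 1.2]).

1. $\Lambda$ is the unique minimal sublamination of $L$, and $\Lambda=\operatorname{supp}\mu_-$.
2. $L=\operatorname{diag}(\Lambda)=\overline{\operatorname{diag}(\Lambda)}$.
3. $L\smallsetminus\Lambda$ is a finite union of $F$-orbits.

In particular, $L=\operatorname{diag}(\operatorname{supp}\mu_-)=\overline{\operatorname{diag}(\operatorname{supp}\mu_-)}$.

### Previous proofs

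The proof in [KL] passes to train track maps with at most one periodic indivisible Nielsen path, which is not closed. This reduction relies on the stable train tracks of [BH], on the characterization of surface automorphisms in [BH], and on the index bound of [GJLL]. An analysis of Nielsen paths shows that $\varphi$ contracts the leaves of $L$. The leaves are then classified: each has at most one singularity, made of unused turns or a Nielsen path, and the singular leaves are built from eigenrays.

Coulbois, Hilion and Reynolds [CHR] gave a second proof, which applies to all free indecomposable trees. It uses systems of isometries, the Rips machine, a Rauzy–Veech type induction and an index theorem of Coulbois and Hilion. To apply it here, one also needs the indecomposability of $T_+$.

Two other works are related. Handel and Mosher [HM, Theorem G] describe the lines not attracted to an attracting lamination of a general automorphism, using relative train track theory. Bhattacharyya, Halder, Lazarovich and Mj [BHLM] recently gave a short proof of the finiteness of Cannon–Thurston fibers, which was a main application of the Theorem. Their argument bypasses the description of the laminations.

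### What is new

The contribution of this paper is the proof. It works with arbitrary train track representatives and does not classify the leaves. The simplifications are these.

- One pigeonhole argument, which produces a periodic conjugacy class directly, replaces the theory of Nielsen paths (Lemma 3).
- One approximation statement replaces the analysis of singularities and eigenrays (Proposition 5). If $g$ is a lifted train track map for a suitable power of $\varphi^{-1}$, then every leaf of $L$ is a limit of segments $[g^na_n,g^nb_n]$ with $d(a_n,b_n)$ uniformly bounded.
- Parts (2) and (3) are deduced directly from this statement (§4).

The plan of Lemmas 2–4, from short legal segments to contraction to expansion under the inverse, is that of [KL, §4]. Lemmas 1, 2 and 6 are standard, and we include their proofs. Apart from elementary facts about free groups and trees, we quote only the background (A)–(D) below, which also underlies [KL].

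## 2. Background and the easy inclusion

Except for $T_+$ and one auxiliary tree in Lemma 6, our trees are universal covers of finite marked metric graphs. Their boundaries are identified with $\partial F$, so elements of $\partial^2F$ are oriented lines in each of them. We write $d$ for the metric and $\operatorname{med}(x,y,z)$ for the common point of the geodesics $[x,y]$, $[y,z]$ and $[z,x]$. Fix $\Phi\in\operatorname{Aut}(F)$ representing $\varphi$.

**(A) Bounded cancellation** [Co]. Let $q$ be a continuous map between such trees with $q(wx)=\alpha(w)q(x)$ for some $\alpha\in\operatorname{Aut}(F)$. Then $q$ is a quasi-isometry that acts as $\alpha$ on $\partial F$, and $\alpha$ determines $q$ up to bounded distance. There is a constant $B_q\ge0$ such that, for all finite or infinite geodesics,
$$[qx,qy]\subset q([x,y])\subset N_{B_q}([qx,qy]).$$
In particular, $q$ sends the median of three points to within $B_q$ of the median of their images.

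**(B) Train tracks** ([BH]; see also [Ka, §2]). There are trees $A_+$, $A_-$ and continuous maps $f:A_+\to A_+$ and $g:A_-\to A_-$ with
$$f(wx)=\Phi(w)f(x),\qquad g(wx)=\Phi^{-1}(w)g(x).$$
These maps send vertices to vertices, all their iterates are injective on each edge, and their transition matrices are primitive. We give $A_+$ the Perron–Frobenius metric, in which $f$ stretches every edge uniformly by a factor $\lambda>1$. We scale it so that all edges have length at least $1$. The edges of $A_-$ have length $1$.

**(C) The dual lamination.** The tree $T_+$ is very small and has dense orbits. Up to scale, its translation length function is
$$\|w\|=\lim_{n\to\infty}\lambda^{-n}\|\Phi^n(w)\|_{A_+}$$
(see [GJLL, LL]). By definition, a line belongs to $L$ if each of its finite subsegments lies in the axes of elements $w\neq1$ with $\|w\|$ arbitrarily small. Here lines and axes may be taken in either $A_+$ or $A_-$. Since $\|\Phi(w)\|=\lambda\|w\|$, we have $\Phi(L)=L$.

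By [CHL, Theorem 1.1], there is a map $Q$ defined on $\partial F$ such that $L=\{(X,Y)\in\partial^2F: Q(X)=Q(Y)\}$. We use only the consequence $\operatorname{diag}(L)=L$, and only for the easy inclusion (2.2).

**(D) The limit current** [Ma, Uy]. The class $[\mu_-]$ is the repelling point of the north–south dynamics of $\varphi$ on projective currents. In particular, for every $w\ne1$, the counting currents of $\Phi^{-n}(w)$ converge projectively to $\mu_-$.

A *$\Lambda$-segment* is a subsegment of $g^n(e)$ for some edge $e$ of $A_-$ and some $n\geq0$. The group $F$ and the map $g$ send $\Lambda$-segments injectively to $\Lambda$-segments. By primitivity, the lengths of the segments $g^n(e)$ tend to infinity uniformly in $e$, and:

$$\text{for each $\Lambda$-segment $s$ and all large $n$, every $g^n(e)$ contains a translate of $s$.}\tag{2.1}$$

The *stable lamination* $\Lambda$ [BFH] consists of the lines all of whose finite subsegments are $\Lambda$-segments. It is nonempty by compactness.

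**Lemma 1.** (a) *If a leaf of a lamination $L'$ shares an endpoint with a leaf of $\Lambda$, then $\Lambda\subset L'$. In particular, $\Lambda$ is minimal.*

(b) $\operatorname{supp}\mu_-=\Lambda\subset L$.

*Proof.* (a) Fix $n$. A sufficiently long $\Lambda$-segment lies in some $g^m(e')$ with $m\ge n$. The latter is a concatenation of segments $g^n(e)$, which have bounded length, so the given segment contains one of them. By (2.1), every ray in a leaf of $\Lambda$ therefore contains a translate of every $\Lambda$-segment. Some leaf of $L'$ contains such a ray. Since $L'$ is closed and invariant, it contains $\Lambda$.

(b) For large $m$, the image of $g^m(e)$ in $A_-/F$ crosses some edge twice in the same direction. This gives a loop $\gamma$ all of whose two-edge subpaths lift to $\Lambda$-segments. Its iterates $\gamma_n$ under $g$ are therefore immersed loops. Each $\gamma_n$ is a concatenation of the projections of $|\gamma|$ segments of the form $g^n(e)$, where $|\cdot|$ counts edges.

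If $\gamma$ represents $w$, then $\gamma_n$ represents $\Phi^{-n}(w)$, and $\|\Phi^{-n}(w)\|=\lambda^{-n}\|w\|\to0$. Together with (2.1), this gives $\Lambda\subset L$.

Let $s$ be a reduced edge path that is not a $\Lambda$-segment. Every occurrence of $s$ or its reverse in $\gamma_n$ crosses one of the $|\gamma|$ concatenation points, so there are at most $2|\gamma||s|$ occurrences. Since $|\gamma_n|\to\infty$, (D) shows that the open set of lines containing $s$ has $\mu_-$-measure zero. Thus $\operatorname{supp}\mu_-\subset\Lambda$, and equality follows from (a). ∎

Since $L$ is closed and $\operatorname{diag}(L)=L$, we obtain
$$\overline{\operatorname{diag}(\Lambda)}\subset L.\tag{2.2}$$

## 3. Leaves are limits of iterates of bounded segments

In this section, "leaf" means a leaf of $L$.

A segment or line in $A_+$ is *legal* if every $f^n$ is injective on it. This condition is $F$-invariant. It is also local, because a locally injective path in a tree is injective. Edges are legal, and $f$ maps a legal segment to a legal segment $\lambda$ times as long.

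The first lemma is the "critical constant" argument of [BFH].

**Lemma 2.** *There is a constant $C$ such that every legal segment in a leaf has length less than $C$.*

*Proof.* Put $B=B_f$, $\kappa=2B/(\lambda-1)$ and $C=\kappa+1$. It suffices to show that $\|w\|\geq1$ whenever the axis of $w$ contains a legal segment of length $C$.

If $C>\|w\|_{A_+}$, then the whole axis is legal, and $\|w\|=\|w\|_{A_+}\geq1$.

Otherwise the segment lies in a fundamental domain $[x,wx]$ of the axis. Suppose, more generally, that such a fundamental domain contains a legal segment $s$ of length $\kappa+t$, with $t>0$. Remove length $B$ from each end of $f(s)$. By (A), what remains lies both in the axis of $\Phi(w)$ and in $[fx,\Phi(w)fx]$, hence in a fundamental domain of that axis. It is legal and has length
$$\lambda(\kappa+t)-2B=\kappa+\lambda t.$$
Starting from $t=1$, induction gives $\|\Phi^n(w)\|_{A_+}\geq\lambda^n$. So $\|w\|\geq1$. ∎

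For vertices $x,y$ of $A_+$, let $\delta(x,y)$ be the least $k$ for which there are vertices $x=z_0,\dots,z_k=y$ with every $[z_{i-1},z_i]$ legal. Then $\delta$ is a metric, and
$$\delta\leq d,\qquad \delta(fx,fy)\leq\delta(x,y).$$
The projections of the segments $[z_{i-1},z_i]$ to $[x,y]$ are legal and cover $[x,y]$. Hence $[x,y]$ itself can be cut at vertices into $\delta(x,y)$ legal segments. By Lemma 2, it follows that $d(x,y)\leq C\delta(x,y)$ when $x$ and $y$ lie on a common leaf.

**Lemma 3.** *There is $m\geq1$ such that, for all vertices $x,y$ on a common leaf,*
$$\delta(x,y)\leq2m\quad\Longrightarrow\quad\delta(f^mx,f^my)\leq2m-1.$$

*Proof.* Suppose not. Then for every $m$ there are vertices $x,y$ on a leaf with $\delta(x,y)=\delta(f^mx,f^my)=2m$. Cut $[x,y]$ into legal segments at vertices $x=x_{-m},\dots,x_m=y$. Since $f$ does not increase $\delta$, the triangle inequality forces
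$$\delta(f^nx_i,f^nx_j)=|i-j|\tag{3.1}$$
for $0\le n\leq m$ and $|i|,|j|\leq m$.

Translate so that $x_0$ lies in a fixed finite set, and let $m\to\infty$. Since $d(x_i,x_{i+1})<C$, we may pass to a subsequence along which each $x_i$ is eventually constant. As $L$ is closed, we obtain a leaf $\ell$, cut into legal segments at vertices $(x_i)_{i\in\mathbb Z}$, such that (3.1) holds for all $n\ge0$ and all $i,j$.

Fix $n$ and put
$$\sigma_i=[f^nx_i,f^nx_{i+1}],\qquad y_i^n=\operatorname{med}(f^nx_{i-1},f^nx_i,f^nx_{i+1}).$$
The segments $\sigma_i$ are legal. Moreover $\sigma_{i-1}$ and $\sigma_{i+1}$ are disjoint, since otherwise $\delta(f^nx_{i-1},f^nx_{i+2})\leq2$. They meet $\sigma_i$ in $[f^nx_i,y_i^n]$ and $[y_{i+1}^n,f^nx_{i+1}]$ respectively. So $y_i^n$ strictly precedes $y_{i+1}^n$ on $\sigma_i$.

The segments $[y_i^n,y_{i+1}^n]$ therefore concatenate without backtracking to a line. This line lies in $f^n(\ell)$, so by (A) it is the leaf $\Phi^n(\ell)$. Lemma 2 now gives
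$$d(y_i^n,y_{i+1}^n)<C\qquad\text{for all $i$ and $n$.}$$

The triples $(x_{i-1},x_i,x_{i+1})$ have bounded diameter, so they fall into finitely many $F$-orbits. Choose $i<j$ and $w\in F$ carrying the $i$-th triple to the $j$-th. Then $w\neq1$, and $\Phi^n(w)y_i^n=y_j^n$ for every $n$. Hence
$$\|\Phi^n(w)\|_{A_+}\leq C(j-i)\qquad\text{for all }n\geq0.$$
Only finitely many conjugacy classes satisfy this bound. So the class of $w$ is $\varphi$-periodic, which contradicts atoroidality. ∎

**Lemma 4.** *There are $k\geq1$ and $c_0\geq0$ such that*
$$d(g^kx,g^ky)\geq2d(x,y)-c_0$$
*for all points $x,y$ on a common leaf in $A_-$.*

*Proof.* Put $\theta=1-\frac1{2m}$. For vertices $x,y$ on a leaf in $A_+$, cut $[x,y]$ into $\lceil\delta(x,y)/2m\rceil$ pieces of $\delta$-length at most $2m$. Lemma 3 gives
$$\delta(f^mx,f^my)\leq\theta\,\delta(x,y)+2m.$$
By (A), the points $f^mx$ and $f^my$ lie within bounded distance of vertices of a common leaf, so we can iterate this inequality. Iterating $j$ times and using $\delta\leq d\leq C\delta$ on leaves, we get, for $k=jm$,
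$$d(f^kx,f^ky)\leq C\theta^jd(x,y)+O(1).\tag{3.2}$$
Here and below, $O(1)$ may depend on $j$, but not on the points or the leaf. After increasing this term, (3.2) also holds for points within any prescribed distance of a common leaf.

Fix a continuous $F$-equivariant map $h:A_-\to A_+$, with multiplicative quasi-isometry constant $D$. By (A), the map $f^khg^k$ is at bounded distance from $h$, and $hg^k$ sends each leaf uniformly close to a leaf. So for $x,y$ on a leaf in $A_-$,
$$
\begin{aligned}
d(x,y)&\leq D\,d(f^khg^kx,f^khg^ky)+O(1)\\
&\leq DC\theta^j\,d(hg^kx,hg^ky)+O(1)\\
&\leq D^2C\theta^j\,d(g^kx,g^ky)+O(1).
\end{aligned}
$$
Choose $j$ with $D^2C\theta^j\leq\frac12$. ∎

From now on we work only in $A_-$, and we replace $\Phi$ and $g$ by $\Phi^k$ and $g^k$. By (2.1), this does not change the set of $\Lambda$-segments.

**Proposition 5.** *There is a constant $K$ such that, for every $(X,Y)\in L$, there are vertices $a_n,b_n$ of $A_-$, for $n\geq0$, with*
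$$d(a_n,b_n)\leq K,\qquad g^na_n\to X,\qquad g^nb_n\to Y.$$

*Proof.* Let $\ell_n=(X_n,Y_n)=\Phi^n(X,Y)$. By (A), $g(\ell_{n+1})\supset\ell_n$. So we can choose points $p_n\in\ell_n$ with $g(p_{n+1})=p_n$. For $z\in A_-$, put
$$t_n(z)=d\bigl(p_n,\operatorname{med}(p_n,z,Y_n)\bigr).$$
This is the length of the overlap of $[p_n,z]$ with the ray from $p_n$ to $Y_n$.

The point $v=\operatorname{med}(p_{n+1},z,Y_{n+1})$ lies on the leaf $\ell_{n+1}$, and $gv$ is within $B_g$ of $\operatorname{med}(p_n,gz,Y_n)$. Put $c=c_0+B_g$. Lemma 4, applied to $p_{n+1}$ and $v$, gives $t_n(gz)\geq2t_{n+1}(z)-c$. Equivalently,
$$t_n(gz)-c\geq2\bigl(t_{n+1}(z)-c\bigr).$$

Let $b_n$ be a vertex on the ray from $p_n$ to $Y_n$ with $c+1\leq d(p_n,b_n)\leq c+2$. Applying the last inequality $n$ times gives $t_0(g^nb_n)\geq c+2^n$. Hence $g^nb_n\to Y$. Choose $a_n$ in the same way on the ray to $X_n$, and take $K=2c+4$. ∎

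## 4. Proof of the Theorem

Call two edges of $A_-$ *linked* if their union is a $\Lambda$-segment. In particular, every edge is linked to itself. The next lemma is the familiar connectivity of local Whitehead graphs, which goes back to [BH]; see [Ka, §4]. We prove it using the skeleton of a transverse covering, as in [Gu].

**Lemma 6.** *Any two edges of $A_-$ are joined by a finite sequence of edges in which consecutive edges are linked.*

*Proof.* Linking generates an $F$-invariant equivalence relation on edges. The union of the edges in a class is a subtree, which we call a *piece*. We must show that there is only one piece.

Every $\Lambda$-segment lies in a piece. If $e$ and $e'$ are linked, then $g(e\cup e')$ is a $\Lambda$-segment. So $g$ maps each piece into a piece. By primitivity, some $g^n(e)$ contains two distinct translates of every edge. Hence $F$ acts transitively on the pieces, and the stabilizer $H$ of a piece $P$ is nontrivial.

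Form the bipartite graph that joins each piece to each vertex of $A_-$ that it contains. This graph is a tree, because the pieces are edge-disjoint subtrees covering a tree. Its edge stabilizers in $F$ are trivial, so $H$ is a free factor by Bass–Serre theory.

We have $g(P)\subset uP$ for some $u\in F$, and therefore $\Phi^{-1}(H)\leq uHu^{-1}$. Nested free factors of equal rank are equal. Full irreducibility now forces $H=F$, so $P$ is the only piece. ∎

Applying $g^n$ to a sequence of linked edges gives $\Lambda$-segments with long overlaps, a device also used in [Pa]. Proposition 5 bounds the number of segments we need, and this allows us to pass to a limit.

**Proof of (2).** By (2.2), it remains to show that $L\subset\operatorname{diag}(\Lambda)$. Let $(X,Y)\in L$, and take $a_n,b_n$ from Proposition 5.

There are only finitely many $F$-orbits of pairs of vertices at distance at most $K$. So by Lemma 6 there is $r\geq1$, independent of $n$, and there are edges
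$$e_0^n,e_1^n,\dots,e_r^n,\qquad a_n\in e_0^n,\quad b_n\in e_r^n,$$
in which consecutive edges are linked. Repetitions are allowed.

Put $z_0^n=g^na_n$ and $z_r^n=g^nb_n$. For $0<i<r$, let $z_i^n$ be an endpoint of $g^n(e_i^n)$ farthest from a fixed base point. The length of $g^n(e_i^n)$ tends to infinity, so $z_i^n$ leaves every bounded set. Along a subsequence, each $z_i^n$ therefore converges to a point $Z_i\in\partial F$, with $Z_0=X$ and $Z_r=Y$.

The segment $[z_{i-1}^n,z_i^n]$ lies in the $\Lambda$-segment $g^n(e_{i-1}^n\cup e_i^n)$. If $Z_{i-1}\neq Z_i$, then every finite subsegment of the line $(Z_{i-1},Z_i)$ eventually lies in $[z_{i-1}^n,z_i^n]$. So $(Z_{i-1},Z_i)\in\Lambda$. Deleting consecutive repetitions from $Z_0,\dots,Z_r$ shows that $(X,Y)\in\operatorname{diag}(\Lambda)$. ∎

**Proof of (1).** By Lemma 1, $\Lambda=\operatorname{supp}\mu_-$ is a minimal sublamination of $L$. By (2), every leaf of $L$ shares an endpoint with a leaf of $\Lambda$. So by Lemma 1(a), every sublamination of $L$ contains $\Lambda$. ∎

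**Proof of (3).** Let $M$ be the number of $F$-orbits of triples of vertices $(a,v,b)$ with $d(a,b)\leq K$ and $v\in[a,b]$. This number is finite. We show that $L\smallsetminus\Lambda$ contains at most $M$ orbits.

Let $\ell\in L\smallsetminus\Lambda$. Choose a finite subsegment $s$ of $\ell$ that is not a $\Lambda$-segment, and take $a_n,b_n$ from Proposition 5. For all large $n$ we have $s\subset[g^na_n,g^nb_n]$.

As $v$ runs through the vertices of $[a_n,b_n]$, the projection of $g^nv$ to $[g^na_n,g^nb_n]$ moves from one end of this segment to the other. Two consecutive projections either coincide or bound a subsegment of some $g^n(e)$, so they cannot lie on opposite sides of $s$. Hence there is a vertex $v_n\in[a_n,b_n]$ with
$$\operatorname{med}(g^na_n,g^nv_n,g^nb_n)\in s.\tag{4.1}$$

Now make these choices for any $M+1$ leaves in $L\smallsetminus\Lambda$. By the pigeonhole principle, two of them, $\ell$ and $\ell'$, have triples in the same orbit for infinitely many $n$. For these $n$, write
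$$u_n(a_n,v_n,b_n)=(a_n',v_n',b_n'),\qquad u_n\in F.$$
By (4.1), the element $\Phi^{-n}(u_n)$ carries a point of $s$ to a point of $s'$. Only finitely many elements of $F$ do this. So $\Phi^{-n}(u_n)$ equals a fixed element $w$ for infinitely many $n$, and for these $n$,
$$w\,g^na_n=g^na_n',\qquad w\,g^nb_n=g^nb_n'.$$
Letting $n\to\infty$ gives $w\ell=\ell'$. Thus, among any $M+1$ leaves in $L\smallsetminus\Lambda$, two lie in the same orbit. ∎
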